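\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bR}{{\bf R}} \newcommand{\bC}{{\bf C}} \newcommand{\bZ}{{\bf Z}}
\newcommand{\al}{\alpha} \newcommand{\be}{\beta} \newcommand{\la}{\lambda}
\newcommand{\om}{\omega} \newcommand{\Om}{\Omega} \newcommand{\Ga}{\Gamma}
\newcommand{\ph}{\varphi} \newcommand{\ve}{\varepsilon} \newcommand{\si}{\sigma}
\newcommand{\iy}{\infty} \newcommand{\inv}{^{-1}}
\newcommand{\cC}{{\cal C}} \newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}} \newcommand{\cB}{{\cal B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}.}
\DeclareMathOperator*{\res}{res} \DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}{\large\bf An Exact Short-Distance Formula for Determinant Solutions\\[1ex]
of the Cylindrical Toda Equations}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
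\end{center}

\begin{abstract}
The cylindrical Toda equations have solutions built from Fredholm determinants
$\det(I-K_k)$ which depend on a complex measure. Tracy and Widom found their
leading term as $t\to0$, under conditions on the zeros of an associated entire
function. We prove an exact formula for the determinants, valid for every measure
and every $t>0$. It gives a complete small $t$ expansion, and the expansion
converges. We deduce a necessary and sufficient condition for a pure power law,
which includes the range of validity conjectured by Tracy and Widom. We also find
the logarithmic and oscillatory asymptotics in all the remaining cases. For
$n$-periodic solutions the expansion is the $SU(n)$ Nekrasov--Okounkov series; for
general $n$ this identity had been derived assuming the Kyiv formula. The proof
identifies the determinant with that of a Mellin convolution compressed to a
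Sonine space, and then passes to the orthogonal complement of that space.
\end{abstract}

\section{Introduction}

Our subject is the behavior near $t=0$ of a family of solutions of the
cylindrical Toda equations
\begin{equation}
q_k''+t\inv q_k'=4\,(e^{q_k-q_{k-1}}-e^{q_{k+1}-q_k}),\qquad k\in\bZ.\label{toda}
\end{equation}
Let $\rho$ be a finite complex measure on a compact subset $\Om$ of the region
${\cal D}=\{\om\ne0:\Re\,\om<1,\ \Re\,\om\inv<1\}$. Let $K_k$ be the trace class
operator on $L_2(\bR^+)$ with kernel
\[\int_\Om\om^k\,\frac{e^{-t[(1-\om)u+(1-\om\inv)u\inv]}}{v-\om u}\,d\rho(\om),\]
and write $D_k(t)=\det(I-K_k)$. Widom \cite{W1} showed that
$q_k=\log D_k-\log D_{k-1}$ solves (\ref{toda}). When $\Om$ consists of $n$th
roots of unity we have $q_{k+n}=q_k$, and we call this the periodic case. The
small $t$ behavior is governed by the zeros of the entire function
\[h(s)=\sin\pi s-\pi\int_\Om(-\om)^{s-1}\,d\rho(\om)\qquad(|\arg(-\om)|<\pi).\]

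The connection problem for $n=2$ goes back to McCoy, Tracy and Wu \cite{MTW}, and
for the Bullough--Dodd reduction of $n=3$ to Kitaev \cite{K}. For general $\rho$,
Tracy and Widom \cite{TW} proved that $D_k$ is asymptotic to an explicit constant
times a power of $t$, under the following hypothesis. Replace $\rho$ by $\la\rho$,
and follow the zeros $\al_j$ of $h$ from their values $\al_j=j$ at $\la=0$. Then
along some path from $\la=0$ to $\la=1$ one must have, for all $j$,
\begin{equation}
\Re\,\al_j<\Re\,\al_{j+1}\qquad\mbox{and}\qquad|\Re\,\al_j-j|<1.\label{twcond}
\end{equation}
They conjectured that the first condition suffices. Widom \cite{W3} later
dispensed with the path, but still needed $h(s)/\sin\pi s$ to have winding number
zero on a vertical line in the strip $k<\Re\,s<k+1$. He also treated one double
zero on such a line and, in \cite{W2}, the oscillatory case of $n=2$.

More is known in the periodic case. Mochizuki \cite{M} classified the real global
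solutions and found their orders of growth. For the real antisymmetric ones,
Guest, Its and Lin obtained the asymptotics of $q_k$ including the constant term,
for all $n$ when the zeros are simple \cite{GIL2} and for $n=4$ also when they are
multiple \cite{GIL1}. Work of Bonelli, Grassi and Tanzini \cite{BGT1,BGT2} led to
the prediction that $D_k$ is a dual partition function in the sense of Nekrasov
and Okounkov \cite{NO}. This is known for $n=2$ (see \cite{BGT1,GL}). For general
$n$ it was derived by Gavrylenko, Grassi and Hao \cite{GGH}, assuming the Kyiv
formula for the Toda tau functions.

In this paper we make no assumption on $\rho$, and we obtain an identity rather
than a leading term. We shall show that $D_0$ is the determinant of a Mellin
convolution compressed to a Sonine space, the space of functions which vanish on
$(0,t)$ together with their Hankel transforms. These spaces were studied by de
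Branges \cite{dB} and Burnol \cite{Bu}. The orthogonal complement of a Sonine
space is the sum of two subspaces, and on each of them a Mellin convolution
compresses to a Wiener--Hopf operator. Passing to the complement gives an analogue
of the Borodin--Okounkov formula \cite{BO,BC}. The idea for this step comes from
B\"ottcher's proof of that formula by Jacobi's theorem on minors, described in
\cite{BW}. The identity is first proved for small measures. We write it in a form
which is unchanged when zeros of $h$ cross the line of integration, and then it
continues analytically to all measures.

We now state the results. Put $H(s)=h(s)/\sin\pi s$. Call the line $\Re\,s=c$
{\it admissible} if $c\notin\bZ$ and $h$ has no zero on it. Fix any such line, let
$m=\lfloor c\rfloor$, and write
\[\av f=\frac1{2\pi i}\int_{c-i\iy}^{c+i\iy}f(s)\,\frac{H'(s)}{H(s)}\,ds.\]
Since $\av1$ is an integer, $\exp\av{\log f}$ is the same for all continuous
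branches of the logarithm. We call $\nu=m+\av1$ the {\it index} of the line.
Define
\begin{equation}
h_+(z)=\frac{e^{\av{\log(z-s)}}}{\Ga(z-m)}\quad(\Re\,z>c),\qquad
h_-(z)=\frac{e^{-\av{\log(s-z)}}}{\Ga(m+1-z)}\quad(\Re\,z<c).\label{hpm}
\end{equation}
These extend to entire functions, and $h=(-1)^\nu\pi\,h_+h_-$. Set
\begin{equation}
a=m(m+1)+2\av s,\qquad b=\exp\big\langle\log\big(h_+(s)\,\Ga(m+1-s)\big)\big\rangle,
\qquad w(s)=t^{2s}\,\frac{h_+(s)}{h_-(s)}.\label{abw}
\end{equation}

Let $\cC_R$ be an upward contour made of a long vertical segment just to the right
of the line and two rays which lean to the right by a small angle. Let $\cC_L$ be
its mirror image in the line, also directed upward. They are chosen so that $h$
has no zeros on or between them. With $\Delta$ denoting the Vandermonde product,
define for $j\in\bZ$
\begin{equation}
Z_j=\sum_{\substack{p,q\ge0\\p-q=j}}\frac{(-1)^{\binom{p+q}2}}{p!\,q!}
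\int_{\cC_R^p}\int_{\cC_L^q}
\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,l}(x_i-y_l)^2}\,
\prod_{i=1}^p\frac{w(x_i)\,dx_i}{2\pi i}\prod_{l=1}^q\frac{dy_l}{2\pi i\,w(y_l)}.
\label{Z}
\end{equation}

\head{Theorem 1} {\it For every $\rho$, every admissible line, every $k\in\bZ$ and
every $t>0$, the series (\ref{Z}) converge absolutely and}
\begin{equation}
\det(I-K_k)=b\;t^{a-k(k+1)}\,e^{t^2}\,Z_{k-\nu}.\label{main}
\end{equation}

The integrals in (\ref{Z}) can be evaluated by residues at the zeros of $h$. Each
term is then a power of $t$ times a polynomial in $\log t$. We show in Section~4
that the resulting series is a complete asymptotic expansion as $t\to0$, and that
with suitable grouping it converges for all $t>0$.

To describe the leading term, list the zeros with multiplicity as $\al_j$
$(j\in\bZ)$ in order of increasing real part, breaking ties by imaginary part. The
numbering is fixed by requiring that a line of index $\nu$ pass between $\al_\nu$
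and $\al_{\nu+1}$.

\head{Theorem 2} {\it The following hold as $t\to0$.

{\rm(a)} If $\Re\,\al_k<\Re\,\al_{k+1}$, take the line between these two zeros.
Then
\[D_k=b\,t^{a-k(k+1)}\,e^{t^2}\,(1+O(t^\delta))\qquad\mbox{for all }\
\delta<2\,\Re(\al_{k+1}-\al_k).\]
If $\Re\,\al_k=\Re\,\al_{k+1}$, then $D_k$ is not asymptotic to a nonzero multiple
of any real or complex power of $t$.

{\rm(b)} Let $\al_{\nu+1},\dots,\al_{\nu+\mu}$ be all the zeros with a given real
part $\si$, and take a line of index $\nu$. Let $\phi_j$ be minus the sum of the
residues of $s^jw(s)$ on $\Re\,s=\si$. Then for $0\le r\le\mu$
\begin{equation}
Z_r=(-1)^{\binom r2}\det(\phi_{i+j})_{i,j=0}^{r-1}+O(t^{2r\si+\delta}),\label{hankel}
\end{equation}
for every $\delta$ less than twice the distance from $\si$ to the real parts of
the other zeros. The determinant equals $t^{2r\si}$ times a finite linear
combination, not identically zero, of terms $t^{i\theta}(\log t)^l$ with $\theta$
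real.

{\rm(c)} Suppose the $\mu$ zeros in {\rm(b)} all equal $\al$, and let
$B=\lim_{s\to\al}(\al-s)^\mu h_+(s)/h_-(s)$. Then
\[Z_r\sim B^r\,t^{2r\al}\,(2\log t\inv)^{r(\mu-r)}\,
\prod_{i=0}^{r-1}\frac{i!}{(\mu-r+i)!},\]
and for $k=\nu+r$ with $1\le r\le\mu$}
\begin{equation}
e^{q_k}\sim B\,\frac{(r-1)!}{(\mu-r)!}\;t^{2(\al-k)}\,(2\log t\inv)^{\mu+1-2r}.
\label{qlog}
\end{equation}

Every $k$ has the form $\nu+r$ in (b), so (\ref{main}) and (\ref{hankel}) give the
leading behavior of $D_k$ in all cases. Along a path on which the first condition
in (\ref{twcond}) holds, the numbering of \cite{TW} agrees with ours, because the
index is locally constant in $\la$. So (a), and (c) with $\mu=1$, prove that this
condition suffices, whether or not the second one holds.

In the periodic case we have $\al_{j+n}=\al_j+n$. For $\be\in\bC^n$ write
$\si_{ij}=(\be_i-\be_j)/n$ and, with $G$ the Barnes function,
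\[\cB_k(\be)=\Big(\frac tn\Big)^{\frac1n\sum_j(\be_j-k)^2-\frac{(n+1)(2n+1)}6}
\prod_{i,j=1}^n\frac{G(1+\frac{i-j}n)}{G(1+\si_{ij})}.\]
For partitions $Y_1,\dots,Y_n$ let $|Y|$ be their total size. For the box
$\square$ in row $u$ and column $v$ put
$\ell_{ij}(\square)=(Y_i)_u-v+(Y_j')_v-u+1$, where $Y_j'$ is the conjugate of
$Y_j$.

\head{Theorem 3} {\it In the periodic case, if the zeros of $h$ are simple, then
for all $t>0$
\begin{equation}
\det(I-K_k)=e^{t^2}\sum_{\substack{l\in\bZ^n\\l_1+\cdots+l_n=k}}\cB_k(\be)
\sum_{Y_1,\dots,Y_n}\frac{(-t^2/n^2)^{n|Y|}}
{\prod_{i,j}\prod_{\square\in Y_i}(\si_{ij}+\ell_{ij}(\square))^2},\label{nek}
\end{equation}
where $\be_j=\al_j+nl_j$. The series converges absolutely.}\medskip

Up to notation (\ref{nek}) is the identity of \cite{GGH}, and the formula itself
is due to the authors cited above. What we add here is an unconditional proof,
including convergence.

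\section{Factorization and the choice of line}

Since $\Om$ is compact and does not meet $[0,\iy)$, there are positive constants
$C$ and $\eta$ such that
\[|H(s)-1|\le C\,e^{C|\Re\,s|-\eta|\Im\,s|}\qquad(|\Im\,s|\ge1).\]
So $H-1$ and $H'$ decay exponentially in vertical strips and in a narrow double
sector about the imaginary axis. In particular each vertical strip contains
finitely many zeros of $h$, the integrals in (\ref{hpm}) and (\ref{abw}) converge,
and the contours $\cC_R$ and $\cC_L$ exist. We always take their rays inside this
sector.

\head{Lemma 1} The functions $h_\pm$ are entire and $h=(-1)^\nu\pi h_+h_-$. The
function $h_+$ has no zeros in $\Re\,s\ge c$ and $h_-$ has none in $\Re\,s\le c$.
Moreover
\begin{equation}
\Ga(s-\nu)\,h_+(s)\to1,\qquad\Ga(\nu+1-s)\,h_-(s)\to1\label{norm}
\end{equation}
as $s\to\iy$, the first in any right half-plane and the second in any left
half-plane. These properties determine $h_\pm$.

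\head{Proof} Denote the numerators in (\ref{hpm}) by $H_\pm(z)$ and put $d=\av1$.
Move the line slightly to the left in the integral for $H_+$ and slightly to the
right in that for $H_-$. We see that $H_+(z)=z^d(1+O(z\inv))$ for $\Re\,z\ge c$
and $H_-(z)=(-z)^{-d}(1+O(z\inv))$ for $\Re\,z\le c$. Between the two displaced
lines Cauchy's formula gives $(\log H_+H_-)'=H'/H$. Letting $z\to c+i\iy$ we find
$H=(-1)^dH_+H_-$, and by the reflection formula this says $h=(-1)^\nu\pi h_+h_-$.

This relation continues each factor to the whole plane. Since $H\to1$ in vertical
strips, it also extends (\ref{norm}) to arbitrary half-planes. For two such
factorizations, the quotient of the functions $h_+$ is entire and tends to 1 at
infinity, so it equals~1. \hfill$\Box$\medskip

By the lemma,
\[w=(-1)^\nu\pi\,t^{2s}\,h_+^2/h,\qquad w\inv=(-1)^\nu\pi\,t^{-2s}\,h_-^2/h.\]
Consider any set of large $s$ in a sector $|\arg s|\le\theta<\pi/2$ on which
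$|h(s)|\ge e^{-C|s|}$. On such a set Stirling's formula gives, for some $\ve>0$,
\begin{equation}
w(s)=O(e^{-\ve|s|\log|s|}).\label{decay}
\end{equation}
This applies on $\cC_R$, and $w\inv$ has the same bound on $\cC_L$.

If $j=p-q\ge0$ then $\Delta(x)\Delta(y)/\prod(x_i-y_l)$ is, up to sign, the
determinant with rows
\[\big((x_i-y_1)\inv,\dots,(x_i-y_q)\inv,\,1,\,x_i,\dots,x_i^{j-1}\big).\]
The $x_i$ stay a fixed distance from the $y_l$, so Hadamard's inequality gives
\begin{equation}
\Big|\frac{\Delta(x)^2\Delta(y)^2}{\prod(x_i-y_l)^2}\Big|
\le(Cp)^p\prod_i(1+|x_i|)^{2j}.\label{had}
\end{equation}
For $j<0$ the roles of $x$ and $y$ are exchanged. Because of the factor $1/p!\,q!$
it follows that (\ref{Z}) converges absolutely. The convergence is locally uniform
in any parameter on which $\rho$ depends analytically.

\head{Lemma 2} The quantity $b\,t^aZ_{k-\nu}$ is the same for all admissible
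lines.

\head{Proof} Let $c<c^*$, and use a star for everything attached to the second
line. Let $\be_1,\dots,\be_r$ be the zeros between the lines, with multiplicity.
Since $H'/H=h'/h-\pi\cot\pi s$, the argument principle gives $\nu^*=\nu+r$. The
uniqueness in Lemma~1 then gives
\[h_+^*=h_+\prod_i(s-\be_i),\qquad h_-=h_-^*\prod_i(\be_i-s).\]
Put $Q=\prod_it^{2\be_i}h_+(\be_i)/h_-^*(\be_i)$. We shall show that
\begin{equation}
b^*t^{a^*}=Q\,b\,t^a,\qquad Z_j=Q\,Z^*_{j-r}.\label{cross}
\end{equation}

We have $b\,t^a=t^{m(m+1)}e^{\av g}$ with $g=\log(t^{2s}h_+(s)\Ga(m+1-s))$. The
function $\tilde g=\log(t^{2s}h_+(s)\Ga(m^*+1-s))$ is analytic in the closed strip
between the lines. Let $l$ run over the integers $m+1,\dots,m^*$. On the first
line $\tilde g=g+\sum_l\log(l-s)$, and on the second
$g^*=\tilde g+\sum_i\log(s-\be_i)$. So by (\ref{hpm})
\[e^{\av{\tilde g}}=e^{\av g}\prod_l\Ga(l-m)\,h_+(l),\qquad
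e^{\av{g^*}^*}=\frac{e^{\av{\tilde g}^*}}{\prod_i\Ga(m^*+1-\be_i)\,h_-^*(\be_i)}.\]
By residues
$\av{\tilde g}^*-\av{\tilde g}=\sum_i\tilde g(\be_i)-\sum_l\tilde g(l)$. Together
these give
\[e^{\av{g^*}^*-\av g}=Q\,\prod_l\frac{\Ga(l-m)}{t^{2l}\,\Ga(m^*+1-l)}
=Q\,t^{m(m+1)-m^*(m^*+1)},\]
which is the first half of (\ref{cross}).

For the second half, hold the functions $h_+$ and $h_-^*$ fixed and let the
$\be_i$ vary. Both sides are continuous in the $\be_i$, so we may assume that they
are distinct. The contour $\cC_R$ may be replaced by $\cC_R^*$ together with small
clockwise circles about the $\be_i$. Likewise $\cC_L^*$ may be replaced by $\cC_L$
together with counterclockwise circles. We transfer the circles from the
$x$-contour to the $y$-contour one at a time.

Suppose then that $w$ has a simple pole at $\be$ with residue $-\kappa$. Put
$\tilde w=-(s-\be)^2w$, so that $1/\tilde w$ has residue $1/\kappa$ at $\be$. The
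sign and the rational factor in (\ref{Z}) together form a product over all pairs
of variables. A pair $z,z'$ of the same kind contributes $-(z-z')^2$, and a pair
of different kinds contributes the reciprocal. Hence at most one variable can be
placed at $\be$. Placing an $x$ there changes $w$ to $\tilde w$ for the other
variables, and placing a $y$ there changes $\tilde w$ to $w$.

Write $U_j[w]$ for the series (\ref{Z}) with the circle about $\be$ omitted. The
series before and after the transfer are
\[Z_j[w]=U_j[w]+\kappa\,U_{j-1}[\tilde w],\qquad
Z_{j-1}[\tilde w]=U_{j-1}[\tilde w]+\kappa\inv\,U_j[w].\]
Thus $Z_j[w]=\kappa\,Z_{j-1}[\tilde w]$. At the $i$th step
\[\kappa=t^{2\be_i}\,\frac{h_+(\be_i)\prod_{l<i}(\be_i-\be_l)}
{h_-^*(\be_i)\prod_{l>i}(\be_l-\be_i)},\]
and the product of these numbers is $Q$. \hfill$\Box$

\section{The operator identity}

In this section we prove Theorem 1. Fix $t$, take $k=0$ and replace $\rho$ by
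$\la\rho$. The determinant becomes $\det(I-\la K_0)$ and
\[H=1-\la\ph,\qquad\ph(s)=\frac\pi{\sin\pi s}\int_\Om(-\om)^{s-1}d\rho(\om).\]
As in \cite{TW}, we suppose at first that $\Om$ lies in the open left half-plane
and that $\la$ is small. We may then take $c=\frac12$ and $m=\nu=0$, with contours
independent of $\la$. We have $H=H_+H_-$, where $H_+=\Ga(s)h_+$ and
$H_-=\Ga(1-s)h_-$. A dot will denote $d/d\la$.

The plan is as follows. We write the determinant as $\det M^*HM$, where $M$ is an
isometry onto the Sonine space. We express $(M^*HM)\inv$ through a $2\times2$
operator matrix $T$ belonging to the complement of that space. The logarithmic
derivative of the determinant then splits into two traces. One gives $Z_0$, and
the other gives $b\,t^a$.

We use three general facts. Write $\hat f(z)=\int_0^\iy e^{-zx}f(x)\,dx$ and
$\tilde f(s)=\int_0^\iy x^{s-1}f(x)\,dx$, and let $P$ be multiplication by the
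characteristic function of $(0,t)$.

\head{Fact 1} The operator $F$ on $L_2(\bR^+)$ with kernel $J_0(2\sqrt{xy})$ is
unitary and self-adjoint, and
\[\widehat{Ff}(z)=z\inv\hat f(z\inv),\qquad
\widetilde{Ff}(s)=\frac{\Ga(s)}{\Ga(1-s)}\,\tilde f(1-s).\]
The operator $PFP$ is trace class and $\det(I-(PFP)^2)=e^{-t^2}$.\medskip

See \cite{Bu}. The last formula is the gap probability of the interval $(0,4t^2)$
for the Bessel kernel of order zero \cite{F}.

\head{Fact 2} Let $M$, $V$ and $H$ be bounded operators such that $\ker V^*$ is
the range of $M$. If $H$, $M^*HM$ and $T=V^*H\inv V$ are invertible, then
\[M(M^*HM)\inv M^*=H\inv-H\inv V\,T\inv V^*H\inv.\]

This is a form of Jacobi's theorem. If $X$ is the right side then $V^*X=0$, so
$X=MY$ for some $Y$. Since $M^*V=0$ we also have $M^*HX=M^*$, and this
determines~$Y$.

\head{Fact 3} If a trace class operator on $L_2(\bR)$ has a continuous kernel,
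its trace is the integral of the kernel over the diagonal \cite{Br}.\medskip

The Laplace transform identifies $L_2(\bR^+)$ with the Hardy space of the right
half-plane, and $\Theta(z)=e^{-t(z+z\inv)}$ is an inner function there. So
$\widehat{Mf}=\Theta\hat f$ defines an isometry $M$ of $L_2(\bR^+)$. We identify a
bounded function on the line $\Re\,s=\frac12$ with the operator which multiplies
Mellin transforms by it. Thus $\ph$ is the operator with kernel
$\int(x-\om y)\inv d\rho(\om)$.

\head{Lemma 3} The operator $\ph M$ is trace class, and
$\det(I-\la K_0)=\det M^*HM$.

\head{Proof} Let $\cL$ and $A$ have kernels $e^{-ux}$ and
$\int e^{\om ux}d\rho(\om)$. Both are bounded on $L_2(\bR^+)$, and $\ph=\cL A$.
(A factorization of this kind is used in \cite{TW}.) We have $\cL M=\Theta\cL$,
where $\Theta$ acts by multiplication on $\bR^+$. The operator $AM$ has kernel
$\int\Theta(-\om u)\,e^{\om ux}d\rho(\om)$.

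After the unitary change of variable $u=e^\xi$, this kernel is a Schwartz function
of $\xi$ with values in $L_2(dx)$. So $(\xi^2-\partial_\xi^2)AM$ is
Hilbert--Schmidt. Since $(\xi^2-\partial_\xi^2)\inv$ is Hilbert--Schmidt as well,
$AM$ is trace class. Therefore
\[\det M^*HM=\det(I-\la\,\cL\,\Theta AM)=\det(I-\la\,\Theta AM\cL).\]
The kernel of $\Theta AM\cL$ is
$\int\Theta(u)\,\Theta(-\om u)\,(v-\om u)\inv d\rho(\om)$, which is that of $K_0$.
\hfill$\Box$\medskip

The inner functions $e^{-tz}$ and $e^{-t/z}$ are relatively prime. So $\hat f$ is
divisible by $\Theta$ exactly when it is divisible by both of them. By Fact~1, the
range of $M$ is therefore $\{f:Pf=PFf=0\}$.

From now on we work with Mellin transforms. Let $\cH_+$ and $\cH_-$ be the Hardy
spaces of $\Re\,s>\frac12$ and $\Re\,s<\frac12$, with orthogonal projections
$\Pi_\pm$. The ranges of $P$ and $FP$ become $e_1\cH_+$ and $e_2\cH_-$, where
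\[e_1=t^{s-\frac12},\qquad e_2=t^{\frac12-s}\,\frac{\Ga(s)}{\Ga(1-s)}\]
have modulus 1 on the line. So if $V=e_1\Pi_++e_2\Pi_-$, then $\ker V^*$ is the
range of $M$. Put $e=e_2/e_1$ and note that
\begin{equation}
\frac{H_+}{e\,H_-}=\frac wt.\label{ew}
\end{equation}
With respect to $\cH_+\oplus\cH_-$,
\[T=V^*H\inv V=\begin{pmatrix}\Pi_+H\inv\Pi_+&\Pi_+\,eH\inv\,\Pi_-\\
\Pi_-(eH)\inv\Pi_+&\Pi_-H\inv\Pi_-\end{pmatrix}.\]
At $\la=0$ this is unitarily equivalent to
$\left(\begin{smallmatrix}I&PFP\\PFP&I\end{smallmatrix}\right)$ on
$L_2(0,t)\oplus L_2(0,t)$, which has determinant $e^{-t^2}$. So $T$ is invertible
for small $\la$. Let $T_d$ be the diagonal part of $T$. Its entries are
Wiener--Hopf operators, with inverses
\begin{equation}
T_{11}\inv=H_+\Pi_+H_-,\qquad T_{22}\inv=H_-\Pi_-H_+.\label{WH}
\end{equation}

\head{Lemma 4} The operator $T-T_d$ is trace class and analytic in $\la$ in trace
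norm, and $\det T_d\inv T=Z_0$.

\head{Proof} For large $s$ between the line and $\cC_R$, Stirling's formula gives
$|w(s)|\le C\,(C/|s|)^{2\Re\,s-1}$. So $w$ is bounded in that region. For rational
$f\in\cH_+$ we may therefore deform the contour in the Cauchy integral and obtain
\[(\Pi_-wf)(s)=\int_{\cC_R}\frac{w(x)\,f(x)}{x-s}\,\frac{dx}{2\pi i}.\]
The functionals $f\mapsto f(x)$ and the vectors $(x-s)\inv\in\cH_-$ have bounded
norms for $x\in\cC_R$. By (\ref{decay}), $\Pi_-w\Pi_+$ is an integral of rank one
operators which converges in trace norm. In the same way, for $f\in\cH_-$,
\[(\Pi_+w\inv f)(s)=\int_{\cC_L}\frac{f(y)}{w(y)\,(s-y)}\,\frac{dy}{2\pi i}.\]
The argument applies equally to $(eH)\inv=t\inv w/H_+^2$ and
$eH\inv=t\,w\inv/H_-^2$. This proves the first assertion.

We have $\Pi_\pm H_\mp\Pi_\mp=0$. With (\ref{WH}) and (\ref{ew}) this gives, on
$\cH_+$,
\[T_{11}\inv T_{12}T_{22}\inv T_{21}
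=H_+\,\Pi_+\frac{eH_-}{H_+}\,\Pi_-\frac1{eH_-}
=H_+\,\big(\Pi_+w\inv\Pi_-w\big)\,H_+\inv.\]
Hence $\det T_d\inv T=\det(I-\Pi_+w\inv\Pi_-w\Pi_+)$. By the two integral
representations, this is the Fredholm determinant of the kernel
\[\int_{\cC_L}\frac1{(x-y)(x'-y)}\,\frac{dy}{2\pi i\,w(y)}\]
on $\cC_R$ with the measure $w(x')\,dx'/2\pi i$. Expand it in the Fredholm series,
and apply Andr\'eief's identity and the formula for the Cauchy determinant. Since
$(-1)^{\binom{2p}2}=(-1)^p$, the result is $Z_0$. \hfill$\Box$

\head{Lemma 5} For small $\la$,
\[\frac d{d\la}\log\det M^*HM=\frac d{d\la}\log\,(b\,t^a\,Z_0).\]

\head{Proof} The left side is $-\tr\ph R$, where $R=M(M^*HM)\inv M^*$. By Fact~2,
$R=H\inv-H\inv VT\inv V^*H\inv$. Let $R_d$ be the same expression with $T_d$ in
place of $T$. Then $R-R_d$ is trace class by Lemma~4. Since
$\dot T=V^*\ph H^{-2}V$, we get
\[-\tr\ph(R-R_d)=\tr\dot T\,(T\inv-T_d\inv)
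=\tr(\dot T\,T\inv-\dot T_d\,T_d\inv)=\frac d{d\la}\log\det T_d\inv T.\]
In the middle step we used that $(\dot T-\dot T_d)T_d\inv$ is trace class with
zero diagonal blocks. By Lemma~4, this part accounts for $Z_0$.

The remaining operator $\ph R_d$ is trace class, as the difference of two such
operators. Put $f_1=e_1/H_-$ and $f_2=e_2/H_+$. From (\ref{WH}),
\[R_d=(I-f_1\Pi_+f_1\inv-f_2\Pi_-f_2\inv)\,H\inv
=(f_2\Pi_+f_2\inv-f_1\Pi_+f_1\inv)\,H\inv.\]
The singular parts of the two terms cancel. With respect to $ds'/2\pi i$ the
kernel of $R_d$ is the continuous function
\[\frac{f_2(s)/f_2(s')-f_1(s)/f_1(s')}{(s-s')\,H(s')}.\]
By (\ref{ew}) we have $f_1/f_2=w/t$, so the value on the diagonal is $-w'/(wH)$.
Fact~3 gives
\begin{equation}
-\tr\ph R_d=-\int\frac{\dot H}H\,\frac{w'}w\,\frac{ds}{2\pi i},\label{tr}
\end{equation}
where the integral is over $\Re\,s=\frac12$.

To compare this with $b\,t^a$, put $u_\pm=\log H_\pm$. Then
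$\log(b\,t^a)=\av g$ with $g=\log w+u_-$, and $\dot g=\dot u_+$. An integration by
parts gives
\[2\pi i\,\frac d{d\la}\av g=-\int\frac{\dot H}H\,g'\,ds
+\int(u_+'+u_-')\,\dot u_+\,ds.\]
The integrals of $u_+'\dot u_+$ and $u_-'\dot u_-$ vanish, since these functions
are analytic and $O(s^{-2})$ in a half-plane. So the last integral equals
$\int u_-'\,(\dot H/H)\,ds$, and $\frac d{d\la}\av g$ equals (\ref{tr}).
\hfill$\Box$\medskip

At $\la=0$ we have $b\,t^a=1$ and $Z_0=\det T=e^{-t^2}$. So Lemmas 3 and 5 give
\begin{equation}
\det(I-\la K_0)=b\,t^a\,e^{t^2}Z_{-\nu}\label{k0}
\end{equation}
under our two temporary assumptions. We now remove them.

Write $\om=-e^\zeta$ with $|\Im\,\zeta|<\pi$. In this coordinate ${\cal D}$ is the
set $\cos\Im\,\zeta>-e^{-|\Re\,\zeta|}$, which is star-shaped about 0. Let
$\rho_z$ be the image of $\rho$ under $\zeta\mapsto z\zeta$. For $z$ in a small
complex neighborhood of $[0,1]$ its support stays in a compact subset of
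${\cal D}$, and for $z$ near 0 the support lies in the left half-plane. The
operator belonging to a single point $\om$ has locally bounded trace norm on
${\cal D}$ \cite{W1}, so it is analytic in $\om$ in that norm. Thus both sides of
(\ref{k0}) are analytic in $(z,\la)$, for $z$ in this neighborhood and $\la$ in a
small disc. They agree for small $z$ and $\la$, and hence also for $z=1$ and small
$\la$.

Next let $\la_0$ be arbitrary. An admissible line and contours chosen for $\la_0$
serve for all nearby $\la$, and the right side of (\ref{k0}) is analytic there. By
Lemma~2 these local functions fit together to form one entire function of $\la$.
So (\ref{k0}) holds for all $\la$ and all admissible lines.

Finally, $K_k$ is the operator $K_0$ of the measure $\om^kd\rho$, whose function
$h$ is $(-1)^kh(s+k)$. Apply (\ref{k0}) to this measure and the line $\Re\,s=c-k$.
The index becomes $\nu-k$, the constant $b$ is unchanged, and $a$ becomes
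$a+k^2-k-2k\nu$. The function $w(s)$ becomes $t^{-2k}w(s+k)$, which multiplies
$Z_{k-\nu}$ by $t^{-2k(k-\nu)}$. The total exponent of $t$ is $a-k(k+1)$, and
Theorem~1 is proved.

\section{Expansion of the determinants---General measures}

Suppose that in (\ref{Z}) some $p$ variables run over a small circle about a zero
$\be$ of multiplicity $\mu$. If $p>\mu$ the integral vanishes. Indeed, each
monomial of their Vandermonde product, written in the variables $x_i-\be$,
contains one variable to the power $p-1$, and this cancels its pole. It follows
that when the contours are replaced by circles about finitely many zeros, the
series becomes a finite sum. Its terms have the form
\begin{equation}
t^{2(\sum x_i-\sum y_l)}\times(\mbox{polynomial in }\log t),\label{term}
\end{equation}
where the $x_i$ are zeros to the right of the line and the $y_l$ are zeros to the
left.

These sums give a complete asymptotic expansion. Choose $N$ so that there are no
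zeros on $\Re\,s=c\pm N$. Move $\cC_R$ and $\cC_L$ past these lines, leaving small
circles behind. After the factor $t^{2cj}$ is taken out of $Z_j$, each variable
carries a power of $t$ of modulus at most 1 when $t\le1$. A variable on one of the
displaced contours carries a power of modulus at most $t^{2N}$. By (\ref{had}),
{\it the zeros in $|\Re\,s-c|<N$ give $Z_j$ with an error $O(t^{2cj+2N})$.}

The sums also converge. Since $h$ is of exponential type, the minimum modulus
theorem \cite[\S11.3]{L} provides radii $R_i\to\iy$ such that $|h(s)|\ge e^{-CR_i}$
on $|s|=R_i$. Then (\ref{decay}) holds on the arcs of these circles to the right
of $\cC_R$, and similarly on the left. Close the contours along these arcs and use
(\ref{had}). We find that {\it for every $t>0$, $Z_j$ is the limit as $i\to\iy$ of
the finite sums given by the zeros in $|s|<R_i$.}

If there were only finitely many zeros on one side of the line, it would follow
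that $Z_j\equiv0$ for some $j$. This is impossible, since $D_k\to1$ as $t\to\iy$.
Together with the relation $\nu^*=\nu+r$ in the proof of Lemma~2, this justifies
our numbering of the zeros.

\head{Proof of Theorem 2} For the first statement in (a), move $\cC_R$ and $\cC_L$
until they almost reach $\Re\,s=\Re\,\al_{k+1}$ and $\Re\,s=\Re\,\al_k$. By
(\ref{had}) the terms of $Z_0$ with $p\ge1$ then add up to $O(t^\delta)$.

For (b), let $d$ be the distance from $\si$ to the other real parts, and let $\ve$
be small. Replace $\cC_R$ by circles of radius $\ve$ about the zeros on
$\Re\,s=\si$, together with a contour in $\Re\,s\ge\si+d-\ve$. Move $\cC_L$ into
$\Re\,s\le\si-d+\ve$. At most $\mu$ variables lie on the circles. So the terms in
which some variable is not on a circle add up to $O(t^{2r\si+2d-2\ve(\mu+1)})$.
What remains is the term $p=r$, $q=0$ with all variables on the circles. By
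Andr\'eief's identity this is the main term in (\ref{hankel}).

We now examine that term. Let $\be_1,\be_2,\dots$ be the distinct zeros on
$\Re\,s=\si$, with multiplicities $\mu_i$, and put $L=2\log t\inv$. Consider the
part in which $r_i\le\mu_i$ variables encircle $\be_i$, and substitute
$x=\be_i-z/L$ in these variables. As $L\to\iy$ the integral factors into pieces of
the form
\begin{align*}
\frac{(-1)^{\binom r2}}{r!}\oint\!\cdots\!\oint\Delta(z)^2
\prod_{j=1}^r\frac{e^{z_j}\,dz_j}{2\pi i\,z_j^\mu}
&=\det\Big(\frac1{(\mu-r+i-j)!}\Big)_{i,j=0}^{r-1}\\
&=\prod_{i=0}^{r-1}\frac{i!}{(\mu-r+i)!},
\end{align*}
with $(r,\mu)$ replaced by $(r_i,\mu_i)$. (Take $1/(\mu-r+i)!$ out of the $i$th
row to get a Vandermonde determinant.) The other factors have nonzero limits. So
this part equals $t^{2\sum r_i\be_i}$ times a polynomial in $L$ of degree exactly
$\sum r_i(\mu_i-r_i)$. When there is only one $\be_i$ we obtain the formula for
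$Z_r$ in (c). Then (\ref{qlog}) follows from $e^{q_k}=t^{-2k}Z_r/Z_{r-1}$.

In general, among the choices with $\sum r_i=r$, exactly one maximizes
$\sum r_i\,\Im\,\be_i$ and exactly one minimizes it. Their contributions cannot be
cancelled by any others. This completes (b).

Suppose finally that $\Re\,\al_k=\Re\,\al_{k+1}$, so that $k=\nu+r$ with
$0<r<\mu$. We have $t^{-2r\si}Z_r=E(L)+o(1)$, where $E$ is a sum of polynomials
times exponentials $e^{i\theta L}$ with $\theta$ real. By what was just shown, $E$
has positive degree or else at least two frequencies. Write
$E=L^N(E_0+o(1))$, where $E_0$ is a nonzero trigonometric polynomial. Suppose that
$E+o(1)\sim b'e^{a'L}$ with $b'\ne0$. Since $E_0$ is bounded and does not tend to
zero, we must have $\Re\,a'=0$ and $N=0$. Then the almost periodic function
$e^{-a'L}E$ has a limit, so it is constant. This is a contradiction, and (a) is
proved. \hfill$\Box$

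\head{Remark} The proof of (\ref{hankel}) uses fixed contours. Suppose $\rho$ is
replaced by $\la\rho$ with $\la$ near 1, so that the $\mu$ zeros move but stay
inside the circles. If $\phi_j$ is computed from the moved zeros, the estimate
holds uniformly in $\la$ with the same $\si$. It therefore also describes the
transitions between the power, logarithmic and oscillatory regimes.

\section{Expansion of the determinants---The periodic case}

Let $\rho$ have mass $c_j$ at $\om_j=e^{2\pi ij/n}$ for $1\le j<n$. With
$z=e^{2\pi is/n}$,
\[2i\,e^{\pi is}h(s)=z^n-1+2\pi i\sum_j\om_j\inv c_j\,z^j.\]
This is an arbitrary monic polynomial with constant term $-1$. So the zero sets
which occur are exactly the sets $\bigcup_j(\be_j+n\bZ)$ with
$\sum_{j=1}^n(\be_j-j)\in n\bZ$, and the $c_j$ are entire functions of $\be$.

Let $U_\nu$ be the convex set of those $\be\in\bC^n$ for which
$\sum(\be_j-j)=n\nu$ and $|\Re(\be_i-\be_j)|<n$ for all $i,j$. For $\be\in U_\nu$,
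any noninteger $c$ with $\max\Re\,\be_j-n<c<\min\Re\,\be_j$ gives an admissible
line. Its index is $\nu$, because the index is locally constant on $U_\nu$ and has
this value at the point $(\nu+1,\dots,\nu+n)$, where $\rho=0$. Conversely, for any
admissible line the zeros in $c<\Re\,s<c+n$ form a point of one of these sets.
Thus $\be=(\al_{\nu+1},\dots,\al_{\nu+n})\in U_\nu$ for a line of index $\nu$.

The factors of $h$ are
\[h_+(s)=\frac{(2\pi)^{\frac{n-1}2}\,n^{\nu+\frac12-s}}
{\prod_j\Ga(1+\frac{s-\be_j}n)},\qquad
h_-(s)=\frac{(2\pi)^{\frac{n-1}2}\,n^{s-\nu-\frac12}}{\prod_j\Ga(\frac{\be_j-s}n)}.\]
Indeed these functions have the right zeros, and their product is a constant
multiple of $h$. They satisfy (\ref{norm}) by the formulas of Gauss and Stirling,
and this also fixes the multiple. Hence
\begin{equation}
w(s)=n^{2\nu+1}\Big(\frac tn\Big)^{2s}\prod_{j=1}^n
\frac{\Ga(\frac{\be_j-s}n)}{\Ga(1+\frac{s-\be_j}n)}.\label{wper}
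\end{equation}

The main result of \cite{TW} says in particular that $D_\nu\sim\cB_\nu(\be)$ when
the $c_j$ are small. Comparing this with Theorem~2(a), we get
\begin{equation}
b\,t^a=t^{\nu(\nu+1)}\,\cB_\nu(\be)\label{bper}
\end{equation}
near $\be=(\nu+1,\dots,\nu+n)$. Both sides are analytic on $U_\nu$, so
(\ref{bper}) holds throughout.

Formulas (\ref{wper}) and (\ref{bper}) make Theorems 1 and 2 explicit for all
coefficients. For example, (\ref{qlog}) becomes
\begin{equation}
e^{q_k}\sim\frac{(r-1)!}{(\mu-r)!}\,\Big(\frac tn\Big)^{2(\al_k-k)}
(2n\log t\inv)^{\mu+1-2r}\prod_{j=\nu+\mu+1}^{\nu+n}
\frac{\Ga(\frac{\al_j-\al_k}n)}{\Ga(1+\frac{\al_k-\al_j}n)}.\label{qper}
\end{equation}
For $\mu=1$ this is the formula of \cite{TW}. It now holds whenever
$\Re\,\al_{k-1}<\Re\,\al_k<\Re\,\al_{k+1}$.

\head{Proof of Theorem 3} Call a set $S$ of zeros a {\it configuration} if it
differs in finitely many elements from $S_\nu=\{\al_j:j\le\nu\}$. Let
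$x_1,\dots,x_p$ be the zeros added and $y_1,\dots,y_q$ those removed, and call
$\nu+p-q$ the {\it charge} of $S$. By Section~4, $e^{-t^2}t^{k(k+1)}D_k$ is the
sum over the configurations of charge $k$ of
\begin{equation}
W(S)=W(S_\nu)\,(-1)^{\binom{p+q}2}\frac{\Delta(x)^2\Delta(y)^2}{\prod(x_i-y_l)^2}
\prod_i\big(-\res_{x_i}w\big)\prod_l\res_{y_l}w\inv,\label{W}
\end{equation}
where $W(S_\nu)=b\,t^a$. From (\ref{wper}) we have
$w(s+n)=(-t^2)^n\,w(s)/\prod_j(s+n-\be_j)^2$. So the residues decay faster than
exponentially, and by (\ref{had}) the sum converges absolutely.

Put $w_S=(-1)^{p+q}\,w\,\prod(s-x_i)^2/\prod(s-y_l)^2$. As in the proof of
Lemma~2,
\begin{equation}
W(S\cup\{x\})=-W(S)\,\res_xw_S\qquad(x\notin S).\label{rec}
\end{equation}
This recursion determines $W$ from any one of its values. Consequently (\ref{W})
remains true when $S_\nu$ and $w$ are replaced by any configuration $S'$ and
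$w_{S'}$.

For $l\in\bZ^n$ put $\be_j=\al_j+nl_j$. Let $S(l)$ consist of the points
$\be_j-n,\ \be_j-2n,\dots$ for $1\le j\le n$. Its charge is $k=\sum l_j$. We claim
that $w_{S(l)}$ is given by (\ref{wper}) with $k$ in place of $\nu$, and that
\[W(S(l))=t^{k(k+1)}\,\cB_k(\be).\]
One of the $S(l)$ is $S_\nu$, and for it the claims are (\ref{wper}) and
(\ref{bper}). When $l_i$ increases by 1, the right side of (\ref{wper}) is
multiplied by $-(s-\be_i)^2$, as it should be. By $G(z+1)=\Ga(z)G(z)$, the
quantity $t^{k(k+1)}\cB_k(\be)$ is multiplied by
\[n^{2k+2}\Big(\frac tn\Big)^{2\be_i}\prod_{j\ne i}
\frac{\Ga(\si_{ji})}{\Ga(1+\si_{ij})}=-\res_{\be_i}w_{S(l)}.\]
This agrees with (\ref{rec}), and the claims follow.

Every configuration arises from a unique $S(l)$ by adding points $\be_i+np$ and
removing, for each $i$, equally many points $\be_i-n(q+1)$, where $p,q\ge0$. For
each $i$ these numbers are the Frobenius coordinates of a partition $Y_i$. By
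(\ref{wper}), the two residues belonging to a hook $(p\,|\,q)$ of $Y_i$ contribute
to (\ref{W}) the factor
\[n^2\,\Big(\frac tn\Big)^{2n(p+q+1)}\prod_{j=1}^n\ \prod_{m=-q}^p
\frac1{(\si_{ij}+m)(\si_{ji}-m)},\]
where the term $j=i$, $m=0$ is omitted. Here $m$ runs over the contents of the
boxes of the hook. The sign and the rational factor in (\ref{W}) form the product
of $(z'-z)^{\pm1}$ over ordered pairs of distinct added or removed points.
Dividing each difference by $n$ absorbs the factors $n^2$.

Let $v_i(z)=\sum_{\square\in Y_i}z^{{\rm content}(\square)}$, so that
$(1-z\inv)v_i(z)=\sum(z^p-z^{-q-1})$, summed over the hooks. Collecting the
factors, we have
\[\frac{W(S)}{W(S(l))}=\Big(\frac tn\Big)^{2n|Y|}\prod_{i,j}\prod_{m\in\bZ}
(\si_{ji}+m)^{-N_{ij}(m)},\]
where
\[\sum_mN_{ij}(m)\,z^m=v_i(z\inv)+v_j(z)-(1-z)(1-z\inv)\,v_i(z\inv)\,v_j(z).\]
The omitted factors are accounted for, since $N_{ii}(0)=0$. By a standard identity
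\cite[Theorem 2.11 and its proof, with $t_1t_2=1$], the right side equals
\[\sum_{\square\in Y_i}z^{-\ell_{ij}(\square)}
+\sum_{\square\in Y_j}z^{\ell_{ji}(\square)}.\]
Combine the first sum for the pair $(i,j)$ with the second sum for $(j,i)$. Each
box of $Y_i$ then contributes $-(\si_{ij}+\ell_{ij}(\square))^{-2}$ for each $j$.
This gives (\ref{nek}). \hfill$\Box$

\section{The cases $n=2$ and $n=3$}

These cases allow comparison with earlier formulas. For $n=2$ let $\rho$ have mass
$\la$ at $-1$, so that $h(s)=\sin\pi s-\pi\la$. If $\pi\la=\cosh\pi\theta$ with
$\theta>0$, then $\al_0$ and $\al_1$ are $\frac12\mp i\theta$. Formulas
(\ref{hankel}) and (\ref{wper}) with $\nu=-1$ give, for every $\ve>0$,
\[e^{q_0}=\frac t\theta\,\sin\Big(2\theta\log\frac t2-2\arg\Ga(i\theta)\Big)
+O(t^{5-\ve}).\]
This is the oscillatory regime of \cite{MTW,W2}.

For the Bullough--Dodd solutions of \cite[\S7]{TW} we have $n=3$, $q=q_3=-q_2$,
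$\al_1=1$ and $\al_2+\al_3=5$. At one critical value of the parameter there is a
double zero $\al_2=\al_3=\frac52$. Taking $\nu=1$ we find
\[e^{-q}=t\,\big(2\log(3/t)-2\gamma-\tfrac43\log2\big)+O(t^{4-\ve}),\]
where $\gamma$ is Euler's constant. Beyond that value the two zeros are
$\frac52\mp\frac32i\theta$, and
\[e^{-q}=\frac{2t}{3\theta}\,\Im\Big[\Big(\frac t3\Big)^{3i\theta}\,
\frac{\Ga(-i\theta)\,\Ga(\frac{1-i\theta}2)}{\Ga(i\theta)\,\Ga(\frac{1+i\theta}2)}\Big]
+O(t^{4-\ve}).\]
At the other critical value there is a triple zero $\al_0=\al_1=\al_2=1$. Taking
$\nu=-1$ we find
\[e^{q}=2t^2\,\big(\log(t/3)+\gamma\big)^2+O(t^{8-\ve}).\]
All three agree with the formulas obtained heuristically in \cite{TW}. For earlier
treatments of this equation see also \cite{K,W3}.

\section{A zero of multiplicity $n$}

The most degenerate periodic case is $\al_1=\cdots=\al_n=(n+1)/2$. It corresponds
to the solution which Cecotti and Vafa \cite{CV} associated with the sigma model
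on projective space. Take $\nu=0$ and $\mu=n$. Theorem~2(c), with (\ref{wper}) and
(\ref{bper}), gives for $0\le k\le n$
\[D_k\sim\Big(\frac tn\Big)^{-\frac{n^2-1}{12}}(2t\log t\inv)^{k(n-k)}\,
\frac{G(k+1)\,G(n-k+1)}{G(n+1)}\prod_{i,j=1}^nG\Big(1+\frac{i-j}n\Big),\]
and so for $1\le k\le n$
\[e^{q_k}\sim\frac{(k-1)!}{(n-k)!}\,(2t\log t\inv)^{n+1-2k}.\]
The determinant in (\ref{hankel}) supplies all the lower powers of $\log t$, and
gives $e^{-t^2}D_k$ with relative error $O(t^{2n-\ve})$. For $n=2$ and $k=1$ the
formula for $D_k$ reduces to the double zero asymptotics of \cite{W3}.

\end{document}
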